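\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,times,a4wide}

\def\Prob{\mathrm{Pr}}
\def\Exp{\mathbb{E}}
\def\eps{\varepsilon}
\def\NP{\mathbf{NP}}
\def\OPT{\mathrm{OPT}}
\def\IE{\mathrm{IE}}

\title{The Approximation Threshold of Revenue Maximization\\
in Directed Social Networks is $81/136$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We consider revenue maximization under positive externalities in the Uniform Additive Model of Hartline, Mirrokni, and Sundararajan, where a seller chooses the order in which he visits the buyers of a social network and a price for each of them. Fotakis and Siminelakis obtained approximation ratios of $0.5011$ for directed and $0.8229$ for undirected networks, and proved that ratios above $27/32$ are Unique-Games-hard in the directed case.
We settle the directed case. A concave quadratic program followed by independent rounding achieves a ratio of $81/136 \approx 0.5956$, and every larger constant is Unique-Games-hard.
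We also determine the worst-case efficiency of Influence-and-Exploit strategies in directed networks. It is exactly $\frac{27}{8}(3-2\sqrt{2}) \approx 0.579$, and it is attained in polynomial time.
For undirected networks, we raise the approximation ratio to $0.87$ and show that a ratio of $0.936$ is Unique-Games-hard.
\end{abstract}

\section{Introduction}
\label{s:intro}

Many digital products become more valuable to a buyer as more of his friends adopt them. A seller who knows the social network can profit from this, by giving discounts to influential buyers first and charging more to those who come later. Each discount costs revenue now and creates value later, so the seller has to choose the prices and the order of the offers together. We ask how well this can be done in polynomial time.

\smallskip\noindent{\bf The Marketing Model and Previous Bounds.}
In the model of Hartline, Mirrokni, and Sundararajan \cite{Hart}, the seller has an unlimited supply of the product and makes a single offer to each buyer. In their \emph{Uniform Additive Model}, a buyer's value is uniform between $0$ and the total weight of the edges that reach him from current owners. Hartline et al.\ proposed \emph{Influence-and-Exploit} (IE) strategies, which give the product away to some buyers and then sell it to the others in random order. With a random set of free buyers, they obtained approximation ratios of $1/3$ for directed and $2/3$ for undirected networks.

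The best ratios known to us are due to Fotakis and Siminelakis \cite{FS}. They showed that some IE strategy earns $0.55289$ of the maximum revenue of a directed network and $0.9111$ of that of an undirected one. They then approximated the best IE strategy by Semidefinite Programming (SDP), for overall ratios of $0.5011$ and $0.8229$. For directed networks, they also proved that it is Unique-Games-hard to exceed $27/32$, and to exceed $3/4$ with IE strategies of pricing probability $2/3$.

\smallskip\noindent{\bf Contribution and Techniques.}
Our main result is that the approximation threshold for directed networks is $81/136$. We give a randomized polynomial-time algorithm with this ratio (Theorem~\ref{th:dir}) and a matching hardness result under the Unique Games conjecture (Theorem~\ref{th:dir-hard}). We also compute an IE strategy that earns a fraction $\frac{27}{8}(3-2\sqrt2) \approx 0.579$ of the maximum revenue (Theorem~\ref{th:ie}), and prove unconditionally that IE strategies cannot guarantee more, whatever their pricing probability (Theorem~\ref{th:ie-tight}).

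Both algorithms round the same concave quadratic program, which has one variable per buyer (cf.\ Section~\ref{s:dir}). The program bounds the maximum revenue directly. This avoids the two successive losses in \cite{FS}, where the lack of a strong upper bound on the maximum revenue was identified as the main obstacle.

The constant $81/136$ is the ratio of $3/34$ to $4/27$. The latter is the revenue per unit of edge weight that a single pricing probability earns in an acyclic network. The former is the most that can be earned when the weights have product form. Our reduction takes an instance of Maximum Acyclic Subgraph and passes to its two-step walks (cf.\ Section~\ref{s:tight}). A nearly acyclic instance stays nearly acyclic, while an instance with no good ordering behaves like a mixture of product networks.

For undirected networks, we give an SDP relaxation of the maximum revenue and round it to a continuum of prices (cf.\ Section~\ref{s:undir}). This yields a ratio of $0.87$ (Theorem~\ref{th:undir}). We also show that $0.936$ is Unique-Games-hard (Theorem~\ref{th:undir-hard}). We do not determine the threshold in the undirected case.

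\smallskip\noindent{\bf Other Related Work.}
Our hardness results start from the theorems of Guruswami, Manokaran, and Raghavendra \cite{GMR} on Maximum Acyclic Subgraph and of Austrin, Khot, and Safra \cite{AKS} on independent sets. Maximum Acyclic Subgraph was already used for revenue maximization in \cite{Hart,FS}, and Manurangsi \cite{Man} applied \cite{AKS} to Max $k$-Vertex Cover. Acyclic graphs whose cuts are all nearly balanced, such as those behind Theorem~\ref{th:ie-tight}, were constructed by Charikar, Makarychev, and Makarychev \cite{CMM}. A proof of the Unique Games conjecture has recently been announced \cite{UGT}. We keep the conjecture as an explicit hypothesis.

Strategies with many pricing classes, visited from the cheapest to the most expensive, were introduced in \cite{FS}, where all buyers draw their class from the same distribution. In our algorithms, a relaxation selects a distribution for each buyer. The undirected algorithm follows the random projection method of Goemans and Williamson \cite{GW}, with node-dependent thresholds as in \cite{LLZ,RT}.

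\section{Model and Preliminaries}
\label{s:prelim}

\noindent{\bf Marketing Strategies and Revenue.}
We use the formulation of \cite{FS}. A social network $G(V,E,w)$ has $n$ buyers, a weight $w_{ij} \geq 0$ for the influence of $i$ on $j$, and loops $w_{jj} \geq 0$. If $S$ is the set of owners, the value of $j$ is uniform in $[0,M]$, where $M = w_{jj} + \sum_{i \in S} w_{ij}$. The price $(1-p)M$ is accepted with probability $p$, which is called the \emph{pricing probability}. A \emph{marketing strategy} consists of an ordering $\vec{\sigma}$, where $\sigma_i$ is the position of $i$, and a vector $\vec{p} \in [1/2,1]^V$, both fixed in advance. Its expected revenue is
\begin{equation}\label{eq:rev}
 R(\vec{\sigma},\vec{p}) = \sum_{j \in V} p_j(1-p_j)
 \Big( w_{jj} + \sum_{i:\,\sigma_i<\sigma_j} p_i w_{ij} \Big).
\end{equation}
We write $\OPT(G)$ for the maximum of (\ref{eq:rev}). The strategy $\IE(A,p)$ first gives the product for free to the buyers in $A$, and then visits the others in uniformly random order with pricing probability $p$.

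Ratios of randomized algorithms refer to expected revenue. We describe the algorithms with exact real numbers. With polynomially many bits of precision, the loss in each ratio is exponentially small.

\smallskip\noindent{\bf Directed Networks.}
As in \cite{FS}, we may assume that a directed network has no loops. Indeed, replacing a loop by an edge from a new source node does not decrease $\OPT$, and deleting the new nodes from a strategy gives a strategy for the original network with at least the same revenue.

\smallskip\noindent{\bf Undirected Networks.}
A network is undirected if $w_{ij}=w_{ji}$ for all $i,j$. In this case, it is optimal to visit the buyers in non-increasing order of $p_i$ \cite[Lemma~1]{FS}. Writing $p_i=(1+a_i)/2$ with $a_i \in [0,1]$, the revenue $R$ of this order satisfies
\begin{equation}\label{eq:rev-undir}
 8R = \sum_{i} 2(1-a_i^2)\,w_{ii} + \sum_{i<j} f(a_i,a_j)\,w_{ij},
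\end{equation}
where $f$ is symmetric and $f(a,b)=(1+a)(1-b^2)$ for $a \geq b$.

\section{Directed Networks via Concave Programming}
\label{s:dir}

For a directed network $G$, we consider the program
\begin{equation}
 \max\ \sum_{(i,j) \in E} w_{ij}\Big(1+z_i-z_j-\frac{(z_i+z_j)^2}{4}\Big)
 \quad \mbox{s.t.} \quad -\tfrac{5}{24} \leq z_i \leq \tfrac23 \quad \forall i \in V.
 \tag{C}
\end{equation}
It maximizes a concave quadratic function over a box, so it can be solved in polynomial time. Although it contains no ordering variables, it bounds the maximum revenue.

\begin{lemma}\label{l:relax}
Every optimal solution $\vec{z}$ of {\rm (C)} satisfies
\[ \sum_{(i,j) \in E} w_{ij}(1+z_i)(1-z_j) \geq \tfrac{27}{4}\,\OPT(G). \]
\end{lemma}

\begin{proof}
Since $z_iz_j \leq (z_i+z_j)^2/4$, the left side is at least the value of (C). So it suffices to map any strategy $(\vec{\sigma},\vec{p})$ to a feasible point of value at least $\frac{27}{4}R(\vec{\sigma},\vec{p})$. We let $u_i=\frac32p_i-1 \in [-\frac14,\frac12]$ and $z_i=u_i(1+\frac23u_i)$. This is increasing in $u_i$, so $z_i \in [-\frac5{24},\frac23]$.

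Fix an edge $(i,j)$, and let $a=u_i$, $b=u_j$, $\alpha=1+\frac23a$, and $\beta=1+\frac23b$. Then $\alpha,\beta \in [\frac56,\frac43]$. Per unit of weight, the edge earns at most $p_ip_j(1-p_j)=\frac{4}{27}(1+a)(1-b-2b^2)$. Expanding, we get
\begin{multline*}
 1+z_i-z_j-\frac{(z_i+z_j)^2}{4}-(1+a)(1-b-2b^2) \\
 = \Big(\frac23-\frac{\alpha^2}{4}\Big)a^2
 + \Big(1-\frac{\alpha\beta}{2}\Big)ab
 + \Big(\frac43+2a-\frac{\beta^2}{4}\Big)b^2 .
\end{multline*}
The three coefficients are at least $\frac29$, $\frac19$, and $\frac7{18}$, respectively. Hence the expression is non-negative if $ab \geq 0$. If $ab<0$, one of $\alpha,\beta$ exceeds $1$, so $\alpha\beta \geq \frac56$. The expression is then at least $\frac29a^2-\frac7{12}|ab|+\frac7{18}b^2$, which is non-negative because $\frac{49}{144}<\frac{28}{81}$. Summing over the edges proves the lemma.
\qed\end{proof}

Our algorithm computes an optimal solution $\vec{z}$ of (C) and treats the buyers independently. With probability
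\[ q_i = \frac{3+14z_i}{17}, \]
it sets $p_i=1$. Otherwise, it draws $p_i$ from the density $\frac37p^{-4}$ on $[1/2,1]$. Note that $q_i \in [0,1]$, since $-\frac{3}{14}<-\frac5{24}$. The buyers are visited in non-increasing order of $p_i$.

\begin{theorem}\label{th:dir}
For any directed social network $G$, this algorithm runs in polynomial time and earns an expected revenue of at least $\frac{81}{136}\,\OPT(G)$.
\end{theorem}

\begin{proof}
Let $X,Y$ be independent with density $\frac37p^{-4}$ on $[1/2,1]$. Then $\Exp[Y(1-Y)]=\frac9{14}-\frac37=\frac3{14}$, and
\[
 \Exp\big[XY(1-Y)\,\mathbf{1}_{X>Y}\big]
 = \frac{9}{98}\int_{1/2}^1 \frac{(1-y)(y^{-2}-1)}{y^3}\,dy
 = \frac{9}{98}\Big(\frac{15}{4}-\frac73-\frac32+1\Big)=\frac{33}{392}.
\]
An edge $(i,j)$ earns nothing if $p_j=1$. Thus its expected revenue per unit of weight is
\[
 (1-q_j)\Big(\frac{3}{14}\,q_i+\frac{33}{392}(1-q_i)\Big)
 = \frac{3}{392}(1-q_j)(11+17q_i)
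 = \frac{3}{34}(1+z_i)(1-z_j).
\]
By Lemma~\ref{l:relax}, the total is at least $\frac3{34}\cdot\frac{27}{4}\,\OPT(G)=\frac{81}{136}\,\OPT(G)$.
\qed\end{proof}

The same solution can be rounded to an IE strategy. We use the pricing probability $2-\sqrt2$, which was found in \cite{FS} to be the best one for an influence set chosen without regard to the network.

\begin{theorem}\label{th:ie}
For any directed social network $G$, one can compute in polynomial time a random set $A$ such that $\IE(A,2-\sqrt2)$ earns an expected revenue of at least $\frac{27}{8}(3-2\sqrt2)\,\OPT(G)$.
\end{theorem}

\begin{proof}
We leave each buyer $i$ out of $A$ independently with probability $e_i=(1-z_i)/\sqrt2 \in [0,1]$. For $p=2-\sqrt2$, we have $1-p/2=1/\sqrt2$ and $p(1-p)=\sqrt2\,(3-2\sqrt2)$. Per unit of weight, an edge $(i,j)$ earns
\[
 p(1-p)\,e_j\Big(1-e_i+\frac p2\,e_i\Big)=\frac{3-2\sqrt2}{2}\,(1+z_i)(1-z_j),
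\]
and Lemma~\ref{l:relax} completes the proof.
\qed\end{proof}

\section{On the Optimality of the Ratios for Directed Networks}
\label{s:tight}

We now show that neither constant of Section~\ref{s:dir} can be increased. We first bound the revenue when the weights have product form.

\begin{lemma}\label{l:product}
For any $\mu_1,\ldots,\mu_n \geq 0$ and $p_1,\ldots,p_n \in [1/2,1]$,
\[ \sum_{i<j}\mu_i\mu_j\,p_ip_j(1-p_j) \leq \frac{3}{34}\Big(\sum_i\mu_i\Big)^2. \]
\end{lemma}

\begin{proof}
We may assume that $\sum_i\mu_i=1$. We split $[0,1]$ into consecutive intervals of lengths $\mu_1,\ldots,\mu_n$, let $p(t)=p_j$ on the $j$-th interval, and let $P(t)=\int_0^tp$. The left side is at most $\int_0^1Pp(1-p)\,dt$. Let $a=P(1)/4$, and define $g(s)=-a$ for $s \leq a$ and $g(s)=s-2\sqrt{as}$ for $s \geq a$. Then
\[
 a+p\,g(P)-Pp(1-p)=
 \begin{cases}
 (1-p)(a-pP) & \mbox{if $P \leq a$,}\\
 (\sqrt a-p\sqrt P)^2 & \mbox{if $P \geq a$,}
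 \end{cases}
\]
which is non-negative. Since $dP=p\,dt$, we conclude that
\[
 \int_0^1Pp(1-p)\,dt \leq a+\int_0^{4a}g(s)\,ds = a-\frac{17}{6}a^2 \leq \frac3{34}.
\]
\qed\end{proof}

\noindent{\bf The Two-Step Network.}
Let $H$ be a directed graph on $V$, without loops or isolated nodes, whose edge weights $h_{uv}$ sum to $1$. Let $d^-_v$ and $d^+_v$ be the weights entering and leaving $v$, and let
\[
 m_v=\max\{d^-_v,d^+_v\}, \qquad
 \eta=\sum_v\max\{d^-_v-d^+_v,0\}, \qquad
 K_{uv}=h_{uv}-h_{vu}.
\]
Thus $\sum_vm_v=1+\eta$. The \emph{two-step network} $G_H$ has buyers $V$, no loops, and weights
\[ w_{ij}=\sum_v \frac{h_{iv}h_{vj}}{m_v} \qquad (i \neq j). \]
The \emph{forward weight} of an ordering is the total weight of the edges $(u,v)$ with $\sigma_u<\sigma_v$.

\begin{lemma}\label{l:yes}
If some ordering has forward weight at least $1-\eps$ in $H$, then $\OPT(G_H) \geq \frac4{27}(1-2\eps-\eta)$.
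\end{lemma}

\begin{proof}
Let $f^-_v$ and $f^+_v$ be the forward weights entering and leaving $v$. Since $(m_v-f^-_v)(m_v-f^+_v) \geq 0$, the forward weight of the same ordering in $G_H$ is at least
\[ \sum_v\frac{f^-_vf^+_v}{m_v} \geq \sum_v(f^-_v+f^+_v-m_v) \geq 1-2\eps-\eta. \]
With all pricing probabilities equal to $2/3$, each unit of forward weight earns $4/27$.
\qed\end{proof}

\begin{lemma}\label{l:no}
If every ordering has forward weight at most $\frac12+\eps$ in $H$, then $\eta \leq 8\eps$ and $\OPT(G_H) \leq \frac3{34}+2\eps$.
\end{lemma}

\begin{proof}
Reversing an ordering shows that all forward weights lie in $[\frac12-\eps,\frac12+\eps]$. We claim that for any ordering $\vec{\sigma}$, any real thresholds $t_v$, and any $\phi \in [0,1]^V$,
\begin{equation}\label{eq:disc}
 \sum_v\ \sum_{u:\,\sigma_u<t_v}\phi_uK_{uv} \leq 8\eps.
\end{equation}
By linearity, we may assume that $\phi$ is the indicator of a set $U$. We may also take the thresholds to be distinct non-integers. For disjoint $S,T \subseteq V$, we sort $S \cup T$ by the keys $\sigma_u$ for $u \in S$ and $t_v$ for $v \in T$, and put the remaining nodes last. We obtain a second ordering by moving $T$ to the front, preserving its internal order. The two forward weights differ by
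\[ \sum_{v \in T}\ \sum_{u \in S:\,\sigma_u<t_v}K_{uv}, \]
so this sum is at most $2\eps$. Now let $T$ be a uniformly random subset of $V$, and let $S=U \setminus T$. Each pair with $u \in U$ and $v \neq u$ lies in $S \times T$ with probability $1/4$, and $K_{uu}=0$. Taking expectations gives (\ref{eq:disc}).

Since $\sum_uK_{uv}=d^-_v-d^+_v$, taking $\phi \equiv 1$ and suitable $t_v \in \{0,n+1\}$ gives $\eta \leq 8\eps$. Next, we fix a strategy $(\vec{\sigma},\vec{p})$ and let $\delta_v=\max_t\sum_{u:\,\sigma_u<t}p_uK_{uv} \geq 0$. By (\ref{eq:disc}), $\sum_v\delta_v \leq 8\eps$. Therefore,
\begin{align*}
 R(\vec{\sigma},\vec{p})
 &= \sum_v\frac1{m_v}\sum_jh_{vj}\,p_j(1-p_j)\sum_{i:\,\sigma_i<\sigma_j}h_{iv}\,p_i\\
 &\leq \sum_v\frac1{m_v}\sum_jh_{vj}\,p_j(1-p_j)\Big(\delta_v+\sum_{i:\,\sigma_i<\sigma_j}h_{vi}\,p_i\Big)\\
 &\leq \sum_v\frac1{m_v}\Big(\frac{d^+_v\delta_v}{4}+\frac3{34}(d^+_v)^2\Big)
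 \ \leq\ 2\eps+\frac3{34},
\end{align*}
where the second inequality uses Lemma~\ref{l:product} with $\mu_i=h_{vi}$.
\qed\end{proof}

\begin{theorem}\label{th:dir-hard}
Under the Unique Games conjecture, approximating $\OPT(G)$ for directed social networks within any constant factor greater than $81/136$ is $\NP$-hard.
\end{theorem}

\begin{proof}
By \cite[Theorem~1.1]{GMR}, for every $\eps>0$, the conjecture makes it $\NP$-hard to distinguish graphs $H$ with an ordering of forward weight at least $1-\eps$ from graphs in which every ordering has forward weight at most $\frac12+\eps$. Given $H$, we compute $\eta$. If $\eta>8\eps$, Lemma~\ref{l:no} rules out the second case. Otherwise, Lemmas~\ref{l:yes} and~\ref{l:no} give $\OPT(G_H) \geq \frac4{27}(1-10\eps)$ in the first case and $\OPT(G_H) \leq \frac3{34}+2\eps$ in the second. The second bound divided by the first tends to $81/136$ as $\eps \to 0$.
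\qed\end{proof}

For IE strategies, the same construction gives a bound that needs no complexity assumption.

\begin{theorem}\label{th:ie-tight}
For every $\eps>0$, there is an acyclic social network $G$ in which every strategy $\IE(A,p)$ earns at most $\big(\frac{27}{8}(3-2\sqrt2)+\eps\big)\OPT(G)$.
\end{theorem}

\begin{proof}
Let $V=\{1,\ldots,n\}$ with $n$ large. For $u<v$, let $H$ have an edge $(u,v)$ of weight $\frac{1}{Z(v-u)}$, where $Z=\sum_{u<v}\frac1{v-u} \geq n(\ln n-1)$. Then $G=G_H$ is acyclic. Hilbert's inequality \cite{HLP} states that $|\sum_{u \neq v}\frac{x_uy_v}{v-u}| \leq \pi\|x\|_2\|y\|_2$. Choosing $y$ to be a vector of signs, we get, for every $\phi \in [0,1]^V$,
\begin{equation}\label{eq:hilbert}
 \sum_v\Big|\sum_u\phi_uK_{uv}\Big| \leq \delta, \qquad \mbox{where } \delta=\frac{\pi}{\ln n-1}.
\end{equation}
In particular, $\eta \leq \delta$, and Lemma~\ref{l:yes} gives $\OPT(G) \geq \frac4{27}(1-\delta)$.

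The revenue of $\IE(A,p)$ is $\sum_{i,j}w_{ij}\phi_i\chi_j$, where $(\phi_i,\chi_i)=(1,0)$ for $i \in A$ and $(\phi_i,\chi_i)=(p/2,\,p(1-p))$ otherwise. By (\ref{eq:hilbert}), it is at most
\[ \frac\delta4+\sum_v\frac1{m_v}\Big(\sum_ih_{vi}\phi_i\Big)\Big(\sum_jh_{vj}\chi_j\Big). \]
If a fraction $e$ of the weight leaving $v$ goes to $V \setminus A$, the product of the two inner sums is $(d^+_v)^2$ times
\[
 p(1-p)\,e\Big(1-\big(1-\tfrac p2\big)e\Big) \leq \frac{p(1-p)}{2(2-p)}
 = \frac12\Big(3-(2-p)-\frac{2}{2-p}\Big) \leq \frac{3-2\sqrt2}{2}.
\]
So every IE strategy earns at most $\frac{3-2\sqrt2}{2}+\frac\delta4$, and $\delta \to 0$ as $n$ grows.
\qed\end{proof}

\section{Undirected Networks via Semidefinite Programming}
\label{s:undir}

For an undirected network, we associate a number $x_i \in [0,1]$ and a unit vector $v_i$ with each buyer. The number determines the distribution of his price, and the vectors determine how the prices are correlated.

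\smallskip\noindent{\bf The Relaxation.}
Let $x_{ij}=(x_i+x_j)/2$ and $c_{ij}=(1-v_i\cdot v_j)/2$. Let $\Lambda=\min\{\Lambda_1,\Lambda_2\}$, where
\[ \Lambda_1(x,c)=0.99+0.16x+0.93c, \qquad \Lambda_2(x,c)=0.37+0.78x+1.55c. \]
Since $\Lambda$ is a minimum of affine functions, the following is a semidefinite program:
\begin{align}
 \max\ \ & \sum_iw_{ii}(0.765+1.305x_i)+\sum_{i<j}w_{ij}\,\Lambda(x_{ij},c_{ij}) \tag{S}\\
 \mbox{s.t.}\ \ & c_{ij}/2 \leq x_{ij} \leq 1-c_{ij}/2 \qquad \forall i<j, \notag\\
 & 0 \leq x_i \leq 1,\quad v_i\cdot v_i=1 \qquad \forall i \in V. \notag
\end{align}

\begin{lemma}\label{l:sdp}
The value of {\rm (S)} is at least $8\,\OPT(G)$.
\end{lemma}

\begin{proof}
Given $\vec{a} \in [0,1]^V$, let $s_i=\max\{0,(a_i-0.15)/0.85\}$. We set $x_i=1-s_i$ and $v_i=(1-2s_i)e_0+2\sqrt{s_i(1-s_i)}\,e_i$, where $e_0,\ldots,e_n$ are orthonormal. Consider a pair with $a_i \geq a_j$, and write $s=s_i$ and $t=s_j$. Then $c_{ij}=s+t-2st$, and the two constraints of the pair hold with slacks $(1-s)(1-t)$ and $st$. Moreover,
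\[ \Lambda_1=1.15+0.85(s+t)-1.86st, \qquad \Lambda_2=1.15+1.16(s+t)-3.1st. \]
We show that both are at least $(1.15+0.85s)(1-a_j^2)$, which is at least $f(a_i,a_j)$. This is clear if $t=0$. If $t>0$, then $2(1-a_j^2)=1.955-0.51t-1.445t^2$. The two inequalities are affine in $s$ and clearly hold at $s=0$. At $s=1$, they read
\[ 0.045-0.5t+1.445t^2 \geq 0, \qquad 0.355-1.43t+1.445t^2 \geq 0. \]
For a loop at any buyer $j$, with $t=s_j$, we need $2.07-1.305t \geq 2(1-a_j^2)$. This is clear if $t=0$, and otherwise reads $0.115-0.795t+1.445t^2 \geq 0$. All three quadratics have negative discriminant. Hence the objective of (S) dominates (\ref{eq:rev-undir}) term by term.
\qed\end{proof}

\noindent{\bf Gaussian Estimates.}
Let $\Phi$ be the standard normal distribution function. For jointly Gaussian standard normals $X,Y$ with correlation $\cos\theta$, let
\[ \Gamma_\theta(q,q')=\Prob[\Phi(X)<q,\ \Phi(Y)<q'], \qquad C_\theta(q,q')=q+q'-2\Gamma_\theta(q,q'). \]
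Thus $C_\theta$ is the probability that exactly one of the two events occurs. We use three classical facts (see e.g.\ \cite{Meyer}). First, $\Gamma_\theta$ is continuous and non-increasing in $\theta \in [0,\pi]$. Second, $C_\theta(\frac12,\frac12)=\theta/\pi$. Third, for $0<\theta<\pi$,
\begin{equation}\label{eq:partial}
 \frac{\partial\Gamma_\theta}{\partial q}(q,q')=\Phi\Big(\frac{\Phi^{-1}(q')-\Phi^{-1}(q)\cos\theta}{\sin\theta}\Big).
\end{equation}
For $|d| \leq \frac12$, we define $D_\theta(d)$ by $C_\theta(\frac12-d,\frac12-d)=\theta/\pi-2D_\theta(d)$. This function is even, with $D_\theta(0)=0$ and $D_\theta(\frac12)=\frac{\theta}{2\pi}$. With $\omega=\tan\frac\theta2$ and $\zeta=\Phi^{-1}(\frac12-d)$, (\ref{eq:partial}) gives
\begin{equation}\label{eq:D}
 D'_\theta(d)=1-2\Phi(\omega\zeta), \qquad D''_\theta(d)=2\omega\,e^{(1-\omega^2)\zeta^2/2}.
\end{equation}
Finally, we let $\kappa(\theta)=2\theta/\pi$ for $\theta \leq \pi/2$, and $\kappa(\theta)=\tan\frac\theta2$ for $\theta \geq \pi/2$.

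\begin{lemma}\label{l:gauss}
If $0 \leq \theta<\pi$ and $\frac{q+q'}{2}=\frac12-d$, then $C_\theta(q,q') \geq \theta/\pi-2\kappa(\theta)\,d^2$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $\theta>0$. By (\ref{eq:partial}), $\partial_q\Gamma_\theta \leq \partial_{q'}\Gamma_\theta$ whenever $q \geq q'$. So moving $q$ and $q'$ to their average does not increase $C_\theta$, and it remains to show that $D_\theta(d) \leq \kappa(\theta)d^2$. If $\theta \geq \pi/2$, this follows from $D''_\theta \leq 2\omega$. If $\theta \leq \pi/2$, then $D''_\theta$ is non-decreasing in $|d|$. Hence so is $D_\theta(d)/d^2$, which is therefore at most $4D_\theta(\frac12)=2\theta/\pi$.
\qed\end{proof}

\noindent{\bf The Rounding.}
The algorithm solves (S) and draws a standard Gaussian vector $r$. For each buyer $i$, it forms the non-increasing function
\[ q_i(t)=\frac23(1-x_i)+x_i\Big(\frac1{1+4t}-\frac15\Big), \qquad 0 \leq t \leq 1, \]
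whose values lie in $[0,1]$. It lets $a_i$ be the length of the interval $\{t \in [0,1]:\Phi(r\cdot v_i)<q_i(t)\}$, sets $p_i=(1+a_i)/2$, and visits the buyers in non-increasing order of $p_i$.

\begin{theorem}\label{th:undir}
For any undirected social network $G$, this algorithm runs in polynomial time and earns an expected revenue of at least $0.87\,\OPT(G)$.
\end{theorem}

\begin{proof}
We compare the expectation of (\ref{eq:rev-undir}) with the objective of (S), term by term. For $0 \leq t<1$, we have $a_i>t$ exactly when $\Phi(r\cdot v_i)<q_i(t)$. Let
\[
 y(x)=\frac{8x}{15}-\frac16, \qquad \psi(t)=\frac13-\frac1{1+4t}, \qquad J=\frac{\ln5}{4}-\frac13=0.0690261\ldots
\]
Then $\frac12-q_i(t)=y(x_i)+x_i\psi(t)$. Over $[0,1]$, we have $\int\psi=-J$, $\int(1+4t)\psi=0$, and $\int(1+4t)\psi^2=J$. For a loop, this gives
\[
 \Exp[2(1-a_i^2)]=2-\int_0^14t\,q_i(t)\,dt=\frac23+\Big(\frac{16}{15}+J\Big)x_i \geq 0.87\,(0.765+1.305x_i).
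\]

For an edge $\{i,j\}$, let $x=x_{ij}$, $\theta=\arccos(v_i\cdot v_j)$, $d(t)=y(x)+x\psi(t)$, and $C(t)=C_\theta(q_i(t),q_j(t))$. The larger of $a_i,a_j$ exceeds $t$ with probability $\frac12-d(t)+\frac12C(t)$, and the smaller does so with probability $\frac12-d(t)-\frac12C(t)$. Since $f(a,b) \geq 1+a-2b^2$ for $a \geq b$,
\[
 \Exp f(a_i,a_j) \geq 1+\int_0^1\Big((1-4t)\big(\tfrac12-d(t)\big)+\frac{1+4t}{2}\,C(t)\Big)dt.
\]
Replacing $\theta$ by $\bar\theta=\min\{\theta,5\pi/6\}$ does not increase $C(t)$. So Lemma~\ref{l:gauss} yields $\Exp f(a_i,a_j) \geq F(\bar\theta,x)$, where
\[
 F(\theta,x)=\frac12+\frac{3\theta}{2\pi}+y(x)+2Jx-\kappa(\theta)\big(3y(x)^2+Jx^2\big).
\]
It remains to compare $F$ with $\Lambda$.

\begin{lemma}\label{l:numeric}
Let $\theta \in [0,\pi]$, $c=(1-\cos\theta)/2$, and $c/2 \leq x \leq 1-c/2$. Then $F(\bar\theta,x) \geq 0.87\,\Lambda(x,c)$.
\end{lemma}

\begin{proof}
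We first let $\theta \leq 5\pi/6$. The function $F$ is concave in $x$, and $\Lambda_2-\Lambda_1=0.62(x+c-1)$. So it suffices to check the two endpoints of the range of $x$, and the point $x=1-c$ when it lies in that range, that is, when $\theta \leq \theta^\ast=\arccos(-1/3)$. In each case, $F-0.87\Lambda$ has the form
\[ \Delta(\theta)=\frac{3\theta}{2\pi}+\ell_0-\ell_1c-\kappa(\theta)g(c), \qquad g(c)=g_0+g_1c+g_2c^2, \]
with the following coefficients, shown to five decimals.
\begin{center}\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{llrrrrr}
\hline
$x$ & range of $\theta$ & $\ell_0$ & $\ell_1$ & $g_0$ & $g_1$ & $g_2$\\ \hline
$1-c/2$ & $[0,5\pi/6]$ & $0.00422$ & $1.07519$ & $0.47236$ & $-0.65569$ & $0.23059$\\
$1-c$ & $[0,\theta^\ast]$ & $0.00422$ & $1.34129$ & $0.47236$ & $-1.31139$ & $0.92236$\\
$c/2$ & $[0,\theta^\ast]$ & $0.01143$ & $1.35211$ & $0.08333$ & $-0.26667$ & $0.23059$\\
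$c/2$ & $[\theta^\ast,5\pi/6]$ & $-0.52797$ & $0.54301$ & $0.08333$ & $-0.26667$ & $0.23059$\\ \hline
\end{tabular}
\end{center}

We bound $\Delta''$ from above. In every row, $-g'(c) \leq |g_1| \leq \ell_1$. Hence, for $\theta<\pi/2$,
\[
 \Delta''=-\frac{\ell_1+\kappa g'(c)}{2}\cos\theta-\frac2\pi g'(c)\sin\theta-\frac{\kappa g_2}{2}\sin^2\theta \leq \frac2\pi|g_1|<0.84.
\]
For $\theta>\pi/2$, we have $\kappa g(c)=g(1)\tan\frac\theta2+\gamma\sin\theta+\frac{g_2}{8}\sin2\theta$, where $\gamma=-\frac{g_1}{2}-\frac{3g_2}{4}$. The first and the third term are convex on this range. Also, $0<\gamma<0.155$ in the first row, and $\gamma<0$ in the others. Hence
\[ \Delta'' \leq \tfrac{\ell_1}{2}|\cos\theta|+\gamma\sin\theta<0.68. \]

Suppose that $\Delta'' \leq M$ on an interval of length $h$, and that $\Delta$ has values $A,B \geq 0$ at its ends. At relative position $\lambda$ in the interval, $\Delta \geq (1-\lambda)A+\lambda B-\lambda(1-\lambda)Mh^2/2$. By Cauchy--Schwarz, this is non-negative if $\sqrt A+\sqrt B \geq h\sqrt{M/2}$. For $h \leq \pi/12$, it thus suffices that $\sqrt A+\sqrt B$ is at least $0.17$ below $\pi/2$, and at least $0.153$ above $\pi/2$. The values of $10^4\Delta$, rounded down, are as follows.
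\begin{center}\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{lrrrrrrrrrrrr}
\hline
$x$ & $0^\circ$ & $15^\circ$ & $30^\circ$ & $45^\circ$ & $60^\circ$ & $75^\circ$ & $90^\circ$ & $105^\circ$ & $\theta^\ast$ & $120^\circ$ & $135^\circ$ & $150^\circ$\\ \hline
$1-c/2$ & 42 & 340 & 390 & 311 & 201 & 132 & 144 & 56 & & 67 & 166 & 221\\
$1-c$ & 42 & 313 & 348 & 327 & 341 & 379 & 363 & 188 & 109 & & & \\
$c/2$ & 114 & 1002 & 1486 & 1638 & 1526 & 1218 & 777 & 264 & 109 & 421 & 762 & 838\\ \hline
\end{tabular}
\end{center}
For consecutive entries of a row, $\sqrt A+\sqrt B$ exceeds $0.23$ below $\pi/2$ and $0.156$ above $\pi/2$. This proves the lemma for $\theta \leq 5\pi/6$.

For $\theta \geq 5\pi/6$, the pairs $(x,c)$ form a triangle, on which $F(5\pi/6,x)-0.87\Lambda_1(x,c)$ is concave. Its values at two vertices are in the last column of the table. At the third vertex $(\frac12,1)$, it exceeds $0.0026$.
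\qed\end{proof}

Thus the expectation of (\ref{eq:rev-undir}) is at least $0.87$ times the value of (S), and the theorem follows from Lemma~\ref{l:sdp}.
\qed\end{proof}

\subsection{On the Hardness of Approximation for Undirected Networks}

In an undirected graph of total edge weight $1$, let the weight of a node be half the weight of its incident edges. Fix $q \in (0,\frac12)$ and $\eps>0$, and let $\cos\theta=-q/(1-q)$. Austrin, Khot, and Safra \cite{AKS} (see also \cite{Man}) proved that under the Unique Games conjecture, it is $\NP$-hard to distinguish between the following cases.\footnote{The self-loops in their construction have negligible total weight, so we may delete them and rescale.}
\begin{itemize}
\item[(i)] There is an independent set of weight at least $q-\eps$.
\item[(ii)] For every $r$, every node set of weight $r$ contains edges of total weight at least $\Gamma_\theta(r,r)-\eps$.
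\end{itemize}

\begin{theorem}\label{th:undir-hard}
Under the Unique Games conjecture, approximating $\OPT(G)$ for undirected social networks within a factor of $0.936$ is $\NP$-hard.
\end{theorem}

\begin{proof}
We take $q=3/7$, so that $\cos\theta=-3/4$, and regard the graph as a social network. In case (i), we set $a_i=1$ on the independent set and $a_i=1/26$ elsewhere. The edges leaving the set have weight at least $\frac67-2\eps$. By (\ref{eq:rev-undir}),
\[ 8\,\OPT(G) \geq \tfrac{675}{676}\big(\tfrac67\cdot2+\tfrac17\cdot\tfrac{27}{26}\big)-2\eps>1.8598-2\eps. \]

In case (ii), we fix any $\vec{a}$ and let $r_t$ be the weight of $\{i:a_i>t\}$. The edges meeting this set have weight $2r_t$ minus the weight of the edges inside it. Since $f(a,b) \leq 1+a-b^2-b^3$ for $a \geq b$,
\begin{equation}\label{eq:sound}
 8R \leq 1+\int_0^1\big(2r_t-k(t)\,\Gamma_\theta(r_t,r_t)\big)\,dt+3\eps, \qquad k(t)=1+2t+3t^2.
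\end{equation}
Let $\nu=1-\theta/\pi$. For $r=\frac12-d$, $k \geq 1$, and $\xi=1-2/k \in [-1,1]$, the definition of $D_\theta$ gives
\[ 2r-k\,\Gamma_\theta(r,r)=1-\frac{k\nu}{2}+k\big(\xi d-D_\theta(d)\big). \]
Let $D^\ast(\xi)=\max_d\,(\xi d-D_\theta(d))$, which is even and vanishes at $0$. Since $\theta>\pi/2$, (\ref{eq:D}) shows that $D'_\theta$ is a concave increasing bijection from $[0,\frac12]$ to $[0,1]$. Its inverse is convex and is the derivative of $D^\ast$. So $D^\ast(\xi)/\xi^2$ is non-decreasing in $|\xi|$, and $D^\ast(\xi) \leq \xi^2D^\ast(1)=\xi^2\nu/2$. The integrand in (\ref{eq:sound}) is therefore at most $1-2\nu(1-1/k(t))$. Finally,
\[ \nu=\frac{\arccos(3/4)}{\pi}>0.23005, \qquad \int_0^1\frac{dt}{k(t)}=\frac{1}{\sqrt2}\arctan\frac1{\sqrt2}<0.43522. \]
Thus $8\,\OPT(G)<1.7402+3\eps$. Since $1.7402/1.8598<0.936$, a sufficiently small $\eps$ proves the theorem.
\qed\end{proof}

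\noindent{\em Remark.}
Once the prices are discretized, (\ref{eq:rev-undir}) is a constraint satisfaction problem of arity two. Raghavendra's theory \cite{Rag} relates the Unique Games threshold of such a problem to an SDP integrality gap, but does not give its value. Theorems~\ref{th:undir} and~\ref{th:undir-hard} place the undirected threshold between $0.87$ and $0.936$, and its exact value remains open.

\end{document}
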